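\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vi}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{assum}{Source assumption}

\title{\sc Instantaneous Loss of Compact Support for some Nonlinear Schrödinger Equations with Smooth Data -- The Evolution Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

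\begin{document}
\maketitle

\begin{abstract}
The Schrödinger equation with the singular nonlinearity $a|u|^{-(1-m)}u$, $0<m<1$, is known to have compactly supported standing waves and self-similar solutions. We show that it nevertheless fails to have finite speed of propagation, even for smooth data. Let $m>(\sqrt{33}-3)/4$. In every dimension and for every complex $a\neq0$, no solution starting from a real $C_c^\infty$ function with a simple zero stays in a bounded set during any time interval. The same holds for generic smooth complex data supported in a ball, and for suitable arbitrarily small smooth perturbations of every compactly supported standing wave. For generic compactly supported data of finite energy it holds for all $m\in(0,1)$. These results follow from a regularity theorem: a solution which stays in a bounded set satisfies a nonlinear compatibility condition, which smooth data violate on their nodal set. The proof uses no uniqueness, conservation law or sign condition.
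\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro}

We study the support of the solutions of the Cauchy problem
\begin{equation}
\label{nls}
\begin{cases}
\vi\dfrac{\partial u}{\partial t}+\Delta u+a|u|^{-(1-m)}u=f(t,x), & \text{in } (0,T)\times\R^N,\\[4pt]
u(0)=u_0, & \text{in } \R^N,
\end{cases}
\end{equation}
where $N\ge1$, $0<m<1$ and $a\in\C$. The nonlinearity acts as a potential which is infinite where $u$ vanishes, so one may hope that it confines the particle. Bégout and Díaz~\cite{BD06,BD12} proved that it does so for standing waves. If $f=F(x)e^{\vi\omega t}$ with $F$ compactly supported then, under mild conditions on $(a,\omega)$ and for all $m$ and $N$, the equation has a solution $\varphi(x)e^{\vi\omega t}$ with compact support. Behind this result lies the question of finite speed of propagation: \emph{does a smooth compactly supported initial state remain in a bounded set, at least for a short time?}

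For regular nonlinearities, unique continuation forbids this (Bourgain~\cite{Bou}; Kenig, Ponce and Vega~\cite{KPV}). For~\eqref{nls}, the available evidence points the other way. There are compactly supported travelling waves (Rosenau and Kashdan~\cite{RK}) and forced self-similar solutions whose support grows like $\sqrt t$ (Bégout and Díaz~\cite{BD14}; see \cite{BD25a,BD25b} for $m=0$). Strong absorption does produce finite speed of propagation for parabolic equations (Antontsev, Díaz and Shmarev~\cite{ADS}), and localization is known for the Ginzburg--Landau equation (Antontsev, Dias and Figueira~\cite{ADF}). Moreover, the damped equation is well posed and, in low dimensions, its regular solutions vanish in finite time. This was discovered by Carles and Gallo~\cite{CG} on compact manifolds. In $\R^N$, if
\begin{equation}
\label{sector}
\Im a>0\quad\text{and}\quad 2\sqrt m\,\Im a\ge(1-m)|\Re a|,
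\end{equation}
if $f=0$ and if $u_0\in C_c^\infty(\R^N)$, then~\eqref{nls} has a unique global solution of finite energy, and this solution belongs to $W^{1,\infty}_{\mathrm{loc}}([0,\infty);L^2(\R^N))$ (Bégout~\cite{B20}; Bégout and Díaz~\cite{BD23}).

We prove that the answer is negative as soon as $m$ exceeds
\begin{equation}
\label{mstar}
m_\star=\frac{\sqrt{33}-3}{4}=0.686\ldots,\qquad\text{the root in $(0,1)$ of}\quad\frac1{1-m}=m+\frac52 .
\end{equation}
The obstruction comes from the zeros of $u_0$ inside its support. There the nonlinearity creates waves of arbitrarily high frequency, which it is then unable to stop.

The closest earlier results concern powers larger than one. Cazenave, Dickstein and Weissler~\cite{CDW} showed that a sign change in a smooth datum limits the Sobolev regularity of the solution, and Pineau and Taylor~\cite{PT} identified the threshold, which is the analogue of $m+\frac52$. Those papers are about regularity rather than supports. We also borrow three classical ideas. The first is the smoothing effect of the operator $x+2\vi t\nabla$ (see~\cite{Caz}); the principle that solutions which do not disperse are more regular appears, for instance, in Tao~\cite{Tao}. The second is to measure regularity by differences in time, as in Kato~\cite{Kato} and Pecher~\cite{Pec}. The third is the treatment of nonsmooth superposition operators beyond one derivative by linear splines and $p$-variation, which goes back to Bourdaud and Meyer~\cite{BM}, Oswald~\cite{Osw}, and Bourdaud, Lanza de Cristoforis and Sickel~\cite{BLS}. We prove all the versions that we need.

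We begin with three consequences of the general results of Sections~\ref{general} and~\ref{deloc}. Solutions are understood in the weak sense of Definition~\ref{defsol}.

\begin{thm}
\label{thmA}
Let $m_\star<m<1$, let $a\in\C\setminus\{0\}$ and let $f=0$. Let $u_0\in C_c^\infty(\R^N)$ be real-valued, and assume that $u_0(x_0)=0$ and $\nabla u_0(x_0)\neq0$ for some $x_0$. Then for every $T>0$ and every solution $u$ of~\eqref{nls} on $[0,T]$, the set $\bigcup_{0\le t\le T}\supp u(t)$ is unbounded.
\end{thm}

\begin{thm}
\label{thmB}
In the situation of Theorem~\ref{thmA}, assume that $a$ satisfies~\eqref{sector} (for instance $a=\vi$) and let $u$ be the global solution. Let $A=\{r_1<|x|<r_2\}$ be any shell with $\supp u_0\subset B(0,r_1)$. Then
\[
\limsup_{t\searrow0}\;t^{-6}\|u(t)\|_{L^2(A)}=\infty .
\]
\end{thm}

\begin{thm}
\label{thmC}
Let $a\in\C\setminus\{0\}$ and let $f=0$. Let $\mathcal L$ be the set of $u_0\in L^2(\R^N)$ for which, for some $T>0$, some solution of~\eqref{nls} on $[0,T]$ is supported in a fixed ball.
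\begin{enumerate}
\item If $m_\star<m<1$, then $\mathcal L\cap X$ is meagre in the Fréchet space $X=\{u_0\in C^\infty(\R^N);\ \supp u_0\subset\overline B(0,1)\}$.
\item If $0<m<1$, then $\mathcal L\cap Y$ is meagre in $Y=\{u_0\in H^1(\R^N);\ \supp u_0\subset\overline B(0,1)\}$.
\end{enumerate}
\end{thm}

Theorems~\ref{thmA} and~\ref{thmC} cover the conservative case $a\in\R$ as well as the damped one, and no size condition is imposed on $a$ or $u_0$. Theorem~\ref{thmB} should be compared with the free equation, for which Taylor's formula gives $\|e^{\vi t\Delta}u_0\|_{L^2(A)}=O(t^n)$ for every $n$. Along a sequence of small times, the absorbing term thus sends more mass into the shell than there would be without it.

\section{Notation and general form of the main results}
\label{general}

Functions are complex-valued unless stated otherwise, and $\|\cdot\|$ is the norm of $L^2=L^2(\R^N)$. We set
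\[
g(z)=|z|^{-(1-m)}z,\quad g(0)=0,\qquad \kappa=\frac1{1-m},\qquad S(t)=e^{\vi t\Delta}.
\]
For a function $v$ of time, $\delta_hv(t)=v(t+h)-v(t)$ and $\delta_h^2=\delta_h\delta_h$. The symbol $O(\cdot)$ refers to the limit in which the variable decreases to $0$. Constants $C$ may depend on the data and on the solution, but never on the small parameters $t$, $h$, $\tau$.

One has $|g(z)-g(z')|\le5|z-z'|^m$ (see~\cite[Section~8]{BD12}). By Hölder's inequality, if $v,w\in L^2$ are supported in $\overline B(0,R)$ then
\begin{equation}
\label{holder}
\|g(v)-g(w)\|\le C(N,m,R)\,\|v-w\|^m .
\end{equation}

\begin{assum}
We always assume that $f\in C([0,T];L^2)$ and that there are $f_0,f_1,f_2\in L^2$ with
\begin{equation}
\label{F}
\|f(t)-f_0-tf_1-t^2f_2\|=O(t^3).
\end{equation}
This includes $f=0$ and $f=F(x)e^{\vi\omega t}$ with $F\in L^2$.
\end{assum}

\begin{defi}
\label{defsol}
A \emph{solution} of~\eqref{nls} on $[0,T]$ is a function $u\in C([0,T];L^2)$ with $u(0)=u_0$ which satisfies the equation in the sense of distributions. It is \emph{localized} if there is $R\ge1$ such that $\supp u(t)\subset\overline B(0,R)$ for all $t\in[0,T]$.
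\end{defi}

All our results are deduced from the next two theorems.

\begin{thm}
\label{thmreg1}
Let $0<m<1$ and $a\in\C$. If~\eqref{nls} has a localized solution, then $u_0\in H^s(\R^N)$ for every $s<\min\{\kappa,2\}$. If moreover $m>\frac12$, then $u_0\in H^2(\R^N)$.
\end{thm}

Beyond $H^2$, the quantity which gains regularity is the initial velocity
\begin{equation}
\label{u1}
u_1=\vi\big(\Delta u_0+a\,g(u_0)-f(0)\big).
\end{equation}
The gain depends on the size of the set where the tangent line $t\mapsto u_0+tu_1$ passes close to the origin,
\begin{equation}
\label{E}
E_\tau=\Big\{x\in\R^N;\ |u_0(x)+tu_1(x)|<\tfrac12\,t\,|u_1(x)|\ \text{ for some } t\in(0,\tau]\Big\}.
\end{equation}

\begin{thm}
\label{thmreg2}
Let $\frac12<m<1$ and $a\in\C$. Assume that~\eqref{nls} has a localized solution, and let $\theta\in[0,1]$ be such that
\begin{equation}
\label{theta}
\int_{E_\tau}|u_1|^{2m}\,\d x=O(\tau^\theta).
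\end{equation}
Then
\[
u_1\in H^\rho(\R^N)\quad\text{for every}\quad\rho<\min\Big\{\kappa-2,\ 2m-\frac{1-\theta}2\Big\}.
\]
\end{thm}

\begin{rmk}
By Theorem~\ref{thmreg1}, $u_1$ belongs to $L^2$, and it has compact support. So~\eqref{theta} always holds with $\theta=0$. Condition~\eqref{theta} involves only the data. Nothing is assumed about the zeros or the free boundary of $u(t)$ for $t>0$.
\end{rmk}

\section{Spatial delocalization property}
\label{deloc}

A zero of a smooth function $u_0$ is \emph{simple} if $\nabla u_0\neq0$ there. We say that $u_0$ has a \emph{nodal hypersurface} if some nonempty piece of a smooth hypersurface (a point, if $N=1$) consists of simple zeros of $u_0$. By the implicit function theorem, this is the case if $u_0$ is real near one of its simple zeros.

\begin{thm}
\label{thmdeloc}
Let $a\in\C\setminus\{0\}$, let $f(0)=0$ and let $u_0\in C_c^\infty(\R^N)$ have a nodal hypersurface. Assume that one of the following holds.
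\begin{enumerate}
\item[(i)] $m_\star<m<1$, and every zero of $u_0$ lying in $\supp(\Im u_0)$ is simple.
\item[(ii)] $\frac34<m<1$.
\end{enumerate}
Then~\eqref{nls} has no localized solution, however small $T>0$ is.
\end{thm}

The phenomenon is local, and so does not depend on boundary conditions.

\begin{thm}
\label{thmleak}
Let $a$, $m$ and $u_0$ be as in Theorem~\ref{thmdeloc}. Let $\supp u_0\subset B(0,r_1)$, $r_2>r_1$, $B=B(0,r_2)$ and $A=\{r_1<|x|<r_2\}$. Let $u\in C([0,T];L^2(B))$ satisfy the equation in~\eqref{nls} with $f=0$ in $(0,T)\times B$, and $u(0)=u_0$.
\begin{enumerate}
\item The function $u$ does not vanish identically on $(0,T)\times A$.
\item If $u\in L^\infty(0,T;H^2(B))$, then $\limsup_{t\searrow0}t^{-6}\|u(t)\|_{L^2(A)}=\infty$.
\end{enumerate}
\end{thm}

The next result applies in particular to the standing waves of~\cite[Corollary~4.8]{BD12}, and to unforced standing compactons.

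\begin{cor}
\label{corsw}
Let $m_\star<m<1$, $a\in\C\setminus\{0\}$, $\omega\in\R$, $F\in L^2$ and $f=Fe^{\vi\omega t}$. Let $\varphi\in H^2(\R^N)$ be compactly supported and such that $\varphi e^{\vi\omega t}$ solves the equation in~\eqref{nls}. Let $\psi\in C_c^\infty(\R^N\setminus\supp\varphi)$ be real-valued with a simple zero. Then for every $\eps>0$, problem~\eqref{nls} with $u_0=\varphi+\eps\psi$ has no localized solution.
\end{cor}

\begin{rmk}
One may also switch on the source from rest: $u_0=0$ and $f=Fe^{\vi\omega t}$. Then $u_1=-\vi F$ and $E_\tau$ is empty. For $m>\frac12$, Theorem~\ref{thmreg2} shows that a localized solution can exist only if $F\in H^\rho$ for all $\rho<\min\{\kappa-2,2m\}$. The indicator function of a ball is not in $H^{1/2}$. For this source, which is admissible in the stationary theory, there is therefore no localized solution starting from rest when $m>\frac35$.
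\end{rmk}

\section{Interpretation of the exponents}

This section is heuristic and is not used in the proofs. A wave of frequency $\lambda$ travels at speed $2\lambda$. If its amplitude is $\alpha$, the nonlinearity needs a time of order $\alpha^{1-m}$ to alter it. So it covers a distance of order at least $\lambda\alpha^{1-m}$, and a localized solution cannot contain waves with $\alpha\gg\lambda^{-\kappa}$. This explains the exponent $\kappa$.

Near a nodal hypersurface $\{y=0\}$, the term $g(u_0)$ behaves like $|y|^{m-1}y$. To balance it, the solution needs a singular part of size $|y|^{m+2}$, which a smooth datum lacks. The mismatch is radiated, with amplitude $\alpha\approx\lambda^{-(m+5/2)}$ at unit distance. These waves have unbounded range exactly when $m+\frac52<\kappa$, that is, when $m>m_\star$.

Thus $m_\star$ is the natural threshold for this mechanism in the damped equation. We do not prove that it is optimal, and we make no claim about smooth data for the unforced equation when $m\le m_\star$. Our results also leave open the possibility that each $u(t)$ has compact support, with radii which are unbounded as $t\searrow0$.

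\section{Proofs of the regularity results}
\label{proofreg}

In this section we prove Theorems~\ref{thmreg1} and~\ref{thmreg2}. If $J$ is a compact interval, $w,G\in C(J;L^2)$ and $\vi w_t+\Delta w=G$ in the sense of distributions, then $w\in C^1(J;H^{-2})$, and Duhamel's formula gives
\begin{equation}
\label{duhamel}
\|w(t)-S(t-t')w(t')\|\le\Big|\int_{t'}^t\|G(r)\|\,\d r\Big|,\qquad t,t'\in J.
\end{equation}
By~\eqref{holder}, this applies to any localized solution $u$, with $G=f-ag(u)$, and to its differences in time.

\begin{lem}
\label{lembesov}
Let $\phi\in L^2$ and $\sigma>0$. If $\|(S(h)-1)\phi\|\le Mh^\sigma$ for $0<h\le h_0$, then for every $s<2\sigma$ we have $\|\phi\|_{H^s}\le C(s,\sigma,h_0)(M+\|\phi\|)$.
\end{lem}

\begin{proof}
If $1\le h|\xi|^2\le4$ then $|e^{-\vi h|\xi|^2}-1|\ge2\sin\frac12$. Taking $h=4^{-j}\le h_0$, we get $\|\widehat\phi\|_{L^2(2^j\le|\xi|\le2^{j+1})}\le CM2^{-2j\sigma}$. It remains to sum over $j$.
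\end{proof}

The next lemma expresses the fact that fast waves leave a ball unless the source stops them.

\begin{lem}
\label{lemescape}
Let $R\ge1$ and let $J$ be a compact interval of length at most $1$. Let $w,G\in C(J;L^2)$ satisfy $\vi w_t+\Delta w=G$, with $\supp w(t)\subset\overline B(0,R)$ for all $t\in J$. Let $t\neq t'$ belong to $J$ and let $h>0$. Then
\begin{equation}
\label{escape}
\|(S(h)-1)w(t)\|\le\frac{5R\sqrt h}{|t-t'|}\|w(t')\|+3\int_J\|G\| .
\end{equation}
If $t+h\in J$, the same bound holds for $\|\delta_hw(t)\|$.
\end{lem}

\begin{proof}
Choose $\chi\in C_c^\infty(B(0,2R))$ with $0\le\chi\le1$, $|\nabla\chi|\le2$ and $\chi=1$ on $\overline B(0,R)$. Set $r=t-t'$, $\phi=w(t')$ and $v=\chi S(r)\phi$. Since $w(t)=\chi w(t)$, estimate~\eqref{duhamel} gives $\|w(t)-v\|\le\int_J\|G\|$. The identity
\[
2\vi r\nabla S(r)\phi=S(r)(x\phi)-xS(r)\phi
\]
and the supports of $\phi$ and $\chi$ give
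\[
\|\nabla v\|\le\Big(\frac{3R}{2|r|}+2\Big)\|\phi\|\le\frac{7R}{2|r|}\|\phi\|.
\]
Since $|e^{-\vi h|\xi|^2}-1|\le\sqrt{2h}\,|\xi|$, we have $\|(S(h)-1)v\|\le\sqrt{2h}\,\|\nabla v\|$. This proves~\eqref{escape} with $2$ in place of $3$. The last assertion follows because $\|w(t+h)-S(h)w(t)\|\le\int_J\|G\|$.
\end{proof}

In the rest of the section, $u$ is a solution supported in $\overline B(0,R)$. A time step $h$ corresponds to the frequency $h^{-1/2}$, which crosses the ball in a time of order $\sqrt h$. So we measure differences of step $h$ only during such a time. For $k\in\{1,2\}$ and $\sigma\ge0$, consider the properties
\begin{align*}
P_k(\sigma):&\qquad\text{for every }K\ge1,\quad\max_{0\le t\le K\sqrt h}\|\delta_h^ku(t)\|=O(h^\sigma),\\
Q_k(\sigma):&\qquad\text{for every }K\ge1,\quad\int_0^{K\sqrt h}\|\delta_h^k[g(u)](t)\|\,\d t=O(h^\sigma).
\end{align*}
The implied constants may depend on $K$. Each property implies the same one for smaller $\sigma$.

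\begin{prop}
\label{propQP}
Let $k\in\{1,2\}$ and $0<\sigma<k$. Then $Q_k(\sigma)$ implies $P_k(\sigma)$.
\end{prop}

\begin{proof}
It is enough to treat large $K$, so we fix $K$ such that $\Lambda=2^k-40R/K>2^\sigma$. Set $\tau=K\sqrt h$ and
\[
\Omega(h)=\max_{0\le t\le K\sqrt h}\|\delta_h^ku(t)\|.
\]
Let $h\le h_0$, where $h_0$ is so small that $2h\le\tau\le\frac12$ and $2\tau+4h\le T$. On $J=[0,2\tau]$, the function $w=\delta_h^ku$ satisfies $\vi w_t+\Delta w=G$ with $G=\delta_h^kf-a\,\delta_h^k[g(u)]$. By~\eqref{F}, $\|\delta_hf\|=O(h)$ and $\|\delta_h^2f\|=O(h^{3/2})$ uniformly on $J$. Hence $\int_J\|\delta_h^kf\|=O(h^k)$, and $Q_k(\sigma)$ yields $\int_J\|G\|\le Ch^\sigma$.

For $t\in[0,\tau+h]$, choose $t'\in\{0,\tau\}$ with $|t-t'|\ge\tau/2$. Lemma~\ref{lemescape} gives
\[
\|\delta_hw(t)\|\le\frac{10R}K\,\Omega(h)+Ch^\sigma .
\]
Since $\delta_{2h}=\delta_h(2+\delta_h)$, we have
\[
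\delta_{2h}^ku(t)=
\begin{cases}
2w(t)+\delta_hw(t),&\text{if }k=1,\\
4w(t)+3\delta_hw(t)+\delta_hw(t+h),&\text{if }k=2.
\end{cases}
\]
Taking the maximum over $t\in[0,\tau]\subset[0,K\sqrt{2h}]$, we find $\Lambda\,\Omega(h)\le\Omega(2h)+Ch^\sigma$. Thus $y(h)=h^{-\sigma}\Omega(h)$ satisfies
\[
y(h)\le\frac{2^\sigma}\Lambda\,y(2h)+C,\qquad 0<h\le h_0 .
\]
As $2^\sigma/\Lambda<1$ and $y$ is bounded on $[h_0,2h_0]$, it is bounded on $(0,h_0]$.
\end{proof}

\begin{lem}
\label{lemtaylor}
If $P_2(\sigma)$ holds for some $\sigma>1$, then $u_1\in L^2$, $\supp u_1\subset\overline B(0,R)$ and
\begin{equation}
\label{taylor}
\|u(t)-u_0-tu_1\|=O(t^\sigma).
\end{equation}
\end{lem}

\begin{proof}
Let $D(t)=(u(t)-u_0)/t$. Then $\|D(2t)-D(t)\|=\|\delta_t^2u(0)\|/(2t)\le Ct^{\sigma-1}$. So $D(2^{-j}t)$ converges in $L^2$ as $j\to\infty$, and its limit lies within $Ct^{\sigma-1}$ of $D(t)$. Since $u\in C^1([0,T];H^{-2})$, this limit is $u_t(0)=u_1$.
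\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmreg1}]
By~\eqref{holder}, $P_1(\sigma)$ implies $Q_1(\frac12+m\sigma)$, and hence also $Q_2(\frac12+m\sigma)$. Property $P_1(0)$ is trivial. Let $\overline\sigma$ be the supremum of the $\sigma\in[0,1)$ for which $P_1(\sigma)$ holds. By Proposition~\ref{propQP}, $\overline\sigma\ge\min\{1,\frac12+m\overline\sigma\}$, and therefore $\overline\sigma\ge\min\{1,\kappa/2\}$. For $0<\sigma<\overline\sigma$, estimate~\eqref{duhamel} gives
\[
\|(S(h)-1)u_0\|\le\|\delta_hu(0)\|+Ch=O(h^\sigma).
\]
The first assertion now follows from Lemma~\ref{lembesov}.

If $m>\frac12$ then $\overline\sigma=1$. By Proposition~\ref{propQP},
\begin{equation}
\label{start}
P_2(\sigma)\text{ holds for every }\sigma<\tfrac12+m,\text{ and so for some }\sigma>1.
\end{equation}
Lemma~\ref{lemtaylor} gives $u_1\in L^2$, and then $\Delta u_0\in L^2$ by~\eqref{u1}.
\end{proof}

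To go further, we must bound second differences of $g(u)$ by second differences of $u$. This cannot be done pointwise, because there is an error each time $t\mapsto u(t,x)$ passes near the origin. However, a curve has to turn between two such passages, so the total error is controlled by the variation of its velocity.

From now on $\frac12<m<1$ and $p=2m\in(1,2)$. For a finite complex sequence $d=(d_n)$, let
\[
V_p(d)=\max_{n_0<n_1<\cdots}\Big(\sum_j|d_{n_{j+1}}-d_{n_j}|^p\Big)^{1/p}.
\]
This is a seminorm which vanishes on constant sequences.

\begin{lem}
\label{lemturn}
Let $z_0,\dots,z_L\in\C$ and $d_n=z_{n+1}-z_n$ for $0\le n<L$. Set $\Phi_n=|d_n|^2(|z_n|+|d_n|)^{m-2}$, with $\Phi_n=0$ if $d_n=0$. There is $C=C(m)$ such that
\begin{gather}
\label{point}
|g(z_{n+2})-2g(z_{n+1})+g(z_n)|\le C|d_{n+1}-d_n|^m+C\Phi_n,\qquad0\le n\le L-2,\\
\label{turn}
\sum_{n=0}^{L-1}\Phi_n^2\le C\big(V_p(d)^p+|d_0|^p\big).
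\end{gather}
\end{lem}

\begin{proof}
We have $|g(z_{n+2})-g(z_n+2d_n)|\le5|d_{n+1}-d_n|^m$. Consider next $g(z_n+2d_n)-2g(z_n+d_n)+g(z_n)$. If $|z_n|>4|d_n|$, Taylor's formula bounds it by $C|d_n|^2|z_n|^{m-2}$. Otherwise each of its terms is bounded by $C|d_n|^m$. This proves~\eqref{point}.

Set $n_0=0$ and, as long as possible, let $n_{j+1}$ be the first $n>n_j$ such that $|d_n-d_{n_j}|>\frac12|d_{n_j}|$. This splits $\{0,\dots,L-1\}$ into consecutive blocks $I_j$ starting at $n_j$. Fix $j$ and let $e=d_{n_j}$, so that $|d_n-e|\le\frac12|e|$ on $I_j$. If $e=0$, then $\Phi_n=0$ on $I_j$. Otherwise, set $y_n=\Re(z_n/e)$. For $n\in I_j$,
\[
y_{n+1}-y_n\ge\tfrac12\qquad\text{and}\qquad\Phi_n\le C|e|^m(1+|y_n|)^{m-2}.
\]
The numbers $y_n$ are $\frac12$-separated, so $\sum_{n\in I_j}\Phi_n^2\le C|d_{n_j}|^p$. For every block but the last, $|d_{n_j}|\le2|d_{n_{j+1}}-d_{n_j}|$. For the last one, $|d_{n_j}|\le|d_0|+V_p(d)$. Summing over $j$ gives~\eqref{turn}.
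\end{proof}

\begin{lem}
\label{lemdyadic}
With the same notation, let $L=2^\nu$. For $0\le j<\nu$ and $0\le l<2^{\nu-j-1}$, set
\[
c_{j,l}=z_{(2l+2)2^j}-2z_{(2l+1)2^j}+z_{(2l)2^j}.
\]
Then
\[
V_p(d)\le2\sum_{j=0}^{\nu-1}2^{-j}\Big(\sum_l|c_{j,l}|^p\Big)^{1/p}.
\]
\end{lem}

\begin{proof}
Let $d^{(j)}$ be obtained by averaging $d$ over the consecutive blocks of length $2^j$. Then $d^{(0)}=d$ and $d^{(\nu)}$ is constant. On the two halves of the $l$-th block of length $2^{j+1}$, the sequence $d^{(j)}-d^{(j+1)}$ takes the constant values $-2^{-j-1}c_{j,l}$ and $2^{-j-1}c_{j,l}$. A sequence which takes constant values $v_i$ on consecutive blocks has $V_p\le2(\sum_i|v_i|^p)^{1/p}$, since only increments between distinct blocks contribute. The triangle inequality for $V_p$ gives the result.
\end{proof}

The following proposition is the main step.

\begin{prop}
\label{propPQ}
Assume~\eqref{theta} and set $\sigma_\theta=m+\frac{3+\theta}4$. Let $1<\sigma<1+\frac1p$. Then $P_2(\sigma)$ implies $Q_2\big(\min\{\frac12+m\sigma,\sigma_\theta\}\big)$.
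\end{prop}

\begin{proof}
Fix $K\ge1$, let $h$ be small and set $\tau=3K\sqrt h$. Let $L=2^\nu$ be the smallest power of two with $(L-1)h\ge K\sqrt h$. Then $(L+1)h\le\tau$, and in particular $L\le Ch^{-1/2}$. For $t_0\in[0,h]$, set
\[
t_n=t_0+nh\in[0,\tau],\qquad z_n(x)=u(t_n,x),\qquad 0\le n\le L,
\]
and $b_n=g(z_{n+2})-2g(z_{n+1})+g(z_n)$. Then
\begin{equation}
\label{slice}
\int_0^{K\sqrt h}\|\delta_h^2[g(u)](t)\|\,\d t\le\int_0^h\sum_{n=0}^{L-2}\|b_n\|\,\d t_0 .
\end{equation}
We use Lemmas~\ref{lemturn} and~\ref{lemdyadic} at almost every $x$, so that $d_n$, $\Phi_n$, $c_{j,l}$ and $V_p(d)$ are now functions supported in $\overline B(0,R)$. Define
\[
W=V_p(d)+|d_0-hu_1|+|z_0-u_0-t_0u_1| .
\]
We proceed in three steps. All bounds are uniform in $t_0$.

\smallskip\noindent\textbf{Step 1.} $\displaystyle\int W^p\,\d x\le CLh^{p\sigma}$.

With $H=2^jh\le\tau$, we have $c_{j,l}=\delta_H^2u(t_0+2lH)$ and $t_0+2lH\le\tau\le3K\sqrt H$. So Hölder's inequality and $P_2(\sigma)$ give $\|c_{j,l}\|_{L^p}\le C(2^jh)^\sigma$. By Lemma~\ref{lemdyadic} and Minkowski's inequality,
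\[
\|V_p(d)\|_{L^p}\le C\sum_{j=0}^{\nu-1}2^{-j}(2^{-j}L)^{1/p}(2^jh)^\sigma\le CL^{1/p}h^\sigma,
\]
because $\sigma<1+\frac1p$. By~\eqref{taylor}, the other two terms of $W$ are $O(h^\sigma)$ in $L^2$, hence in $L^p$.

\smallskip\noindent\textbf{Step 2.} There are functions $A_n\ge0$ such that, almost everywhere,
\begin{equation}
\label{split}
|b_n|\le CA_n+C(h|u_1|)^m(n+1)^{m-2},\qquad\sum_{n=0}^{L-2}A_n^2\le CW^p+C(h|u_1|)^p\mathbf 1_{E_\tau}.
\end{equation}

Let $\mathcal G$ be the set of points $x\notin E_\tau$ where $W\le\frac14h|u_1|$. Put
\[
A_n=|d_{n+1}-d_n|^m+\Phi_n\mathbf 1_{\R^N\setminus\mathcal G}.
\]
Everywhere, $\sum_n|d_{n+1}-d_n|^{2m}\le W^p$. Outside $\mathcal G$ we have $|d_0|\le W+h|u_1|\le5W+h|u_1|\mathbf 1_{E_\tau}$. So the second inequality in~\eqref{split} follows from~\eqref{turn}.

In view of~\eqref{point}, it remains to bound $\Phi_n$ on $\mathcal G$. By the definition of $W$,
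\[
|d_n-hu_1|\le W\qquad\text{and}\qquad|z_n-u_0-t_nu_1|\le(n+1)W .
\]
On $\mathcal G$ we also have $|u_0+t_nu_1|\ge\frac12nh|u_1|$, by~\eqref{E}. Hence, on $\mathcal G$,
\[
\tfrac34h|u_1|\le|d_n|\le\tfrac54h|u_1|,\qquad
|z_n|+|d_n|\ge\Big(\frac n2-\frac{n+1}4+\frac34\Big)h|u_1|=\frac{n+2}4\,h|u_1| .
\]
This gives $\Phi_n\le C(h|u_1|)^m(n+1)^{m-2}$, as required.

\smallskip\noindent\textbf{Step 3.} Conclusion.

We have $|u_1|^m\in L^2$ and $\sum_n(n+1)^{m-2}<\infty$. By~\eqref{split}, the Cauchy--Schwarz inequality, Step~1 and~\eqref{theta},
\[
\sum_{n=0}^{L-2}\|b_n\|\le CL^{1/2}\big(Lh^{2m\sigma}+h^{2m}\tau^\theta\big)^{1/2}+Ch^m
\le C\big(h^{m\sigma-\frac12}+h^{m+\frac{\theta-1}4}+h^m\big).
\]
Therefore the left-hand side of~\eqref{slice} is at most $C(h^{\frac12+m\sigma}+h^{\sigma_\theta}+h^{1+m})$. Since $\sigma_\theta\le1+m$, the proposition follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmreg2}]
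Let $\overline\sigma$ be the supremum of the $\sigma<2$ for which $P_2(\sigma)$ holds. By~\eqref{start}, $\overline\sigma>1$. We apply Propositions~\ref{propPQ} and~\ref{propQP} and let $\sigma$ increase to $\min\{\overline\sigma,1+\frac1{2m}\}$. Since $\sigma_\theta\le1+m<2$, this gives
\[
\overline\sigma\ge\min\Big\{\frac12+m\overline\sigma,\ 1+m,\ \sigma_\theta\Big\}=\min\Big\{\frac12+m\overline\sigma,\ \sigma_\theta\Big\}.
\]
Hence $\overline\sigma\ge\min\{\kappa/2,\sigma_\theta\}$.

Now let $1<\sigma<\min\{\kappa/2,\sigma_\theta\}$ and $w=\delta_hu$. By~\eqref{taylor}, $\|w(t)-hu_1\|\le Ch^\sigma$ for $0\le t\le h$. In particular $\|w(t)\|\le Ch$ there. By~\eqref{duhamel}, \eqref{holder} and~\eqref{F},
\[
\|w(h)-S(h)w(0)\|\le\int_0^h\big(\|\delta_hf\|+|a|\,\|\delta_h[g(u)]\|\big)\,\d t\le Ch^{1+m}\le Ch^\sigma .
\]
Replacing $w(h)$ and $w(0)$ by $hu_1$, we obtain $\|(S(h)-1)u_1\|\le Ch^{\sigma-1}$. By Lemma~\ref{lembesov}, $u_1\in H^\rho$ for every $\rho<2\sigma-2$. Since $2\sigma_\theta-2=2m-\frac{1-\theta}2$, this is the desired result.
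\end{proof}

\section{Proofs of the delocalization properties}
\label{proofdeloc}

In this section we prove Theorems~\ref{thmdeloc} and~\ref{thmleak}, Corollary~\ref{corsw}, and Theorems~\ref{thmA}--\ref{thmC}. We first check~\eqref{theta} for smooth data.

\begin{lem}
\label{lemE}
Let $\frac12<m<1$, $u_0\in C_c^\infty(\R^N)$ and $f(0)=0$. Then~\eqref{theta} holds with $\theta=\frac12$. If every zero of $u_0$ in $\supp(\Im u_0)$ is simple, it holds with $\theta=1$.
\end{lem}

\begin{proof}
The function $u_1=\vi\Delta u_0+\vi ag(u_0)$ is bounded and compactly supported. On $E_\tau$ we have
\begin{equation}
\label{onE}
u_1\neq0\qquad\text{and}\qquad|u_0|\le\tfrac32\tau|u_1| .
\end{equation}
At a point of $E_\tau$ where $|u_1|\le2|a||u_0|^m$, this gives $|u_1|^{1-m}\le C\tau^m$. Hence $|u_1|^{2m}\le C\tau^{2m^2/(1-m)}\le C\tau$ there, because $m>\frac12$. It remains to consider the rest $E'$ of $E_\tau$, on which
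\begin{equation}
\label{onEp}
|u_1-\vi\Delta u_0|<\tfrac12|u_1| .
\end{equation}

We start with the second assertion. Suppose that $x\in E'\setminus\supp(\Im u_0)$. Then $u_0(x)$ and $\Delta u_0(x)$ are real, so~\eqref{onEp} gives $|\Re u_1(x)|<\frac12|u_1(x)|$. It follows that $|u_0+tu_1|\ge t|\Im u_1|\ge\frac12t|u_1|$ at $x$ for all $t>0$, which contradicts $x\in E_\tau$. Thus
\[
E'\subset\supp(\Im u_0)\cap\{|u_0|\le C\tau\}.
\]
The compact set $\supp(\Im u_0)$ is covered by finitely many balls, on each of which either $|u_0|$ or the modulus of one partial derivative of $\Re u_0$ or $\Im u_0$ is bounded below. So $E'$ has measure $O(\tau)$, and~\eqref{theta} holds with $\theta=1$.

In general, \eqref{onEp} gives $|u_1|\le2|\Delta u_0|$ on $E'$. With~\eqref{onE}, at each point of $E'$ there is $j$ such that $|u_1|\le2N|\partial_j^2u_0|$ and $|u_0|\le3N\tau|\partial_j^2u_0|$. By Fubini's theorem, it suffices to prove the following. If $\phi\in C^3(\R)$ is supported in $[-R,R]$ and $|\phi''|+|\phi'''|\le M$, then for all $\eps>0$,
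\begin{equation}
\label{oned}
\int_{\{|\phi|\le\eps|\phi''|\}}|\phi''|^{2m}\,\d y\le C(R,M,m)\sqrt\eps .
\end{equation}
Let $\eta=2^{-l}M$ with $l\ge1$, and let $Z=\{\eta<|\phi''|\le2\eta,\ |\phi|\le\eps|\phi''|\}$. Cut $[-R,R]$ into at most $C/\eta$ intervals of length at most $\eta/(2M)$. If one of them, $I$, meets $Z$, there is $e\in\C$ with $|e|=1$ such that $q=\Re(\overline e\phi)$ satisfies $q''\ge\eta/2$ on $I$. Suppose that $Z\cap I$ has measure $\mu>0$. Then it contains three points at mutual distances at least $\mu/3$. The second divided difference of $q$ at these points is at least $\eta/4$. It is also at most $C\eps\eta/\mu^2$, because $|q|\le2\eps\eta$ on $Z$. Hence $\mu\le C\sqrt\eps$. So $Z$ contributes at most $C\eta^{2m-1}\sqrt\eps$ to~\eqref{oned}. Since $2m>1$, we may sum over $l$.
\end{proof}

\begin{lem}
\label{lemnodal}
Let $0<m<1$. If $u_0$ is smooth near a point $x_0$ of one of its nodal hypersurfaces, then $g(u_0)$ is not of class $H^{m+1/2}$ in any neighbourhood of $x_0$.
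\end{lem}

\begin{proof}
Take smooth coordinates $y$ centred at $x_0$ in which the hypersurface is $\{y_1=0\}$. Then $u_0=y_1\beta(y)$, with $\beta$ smooth and $\beta(0)\neq0$. Thus $g(u_0)=g(y_1)g(\beta)$, and $g(\beta)$ is smooth and does not vanish near $0$. Local Sobolev regularity is preserved by diffeomorphisms and by multiplication by smooth functions. If the conclusion failed, there would therefore be $v\in H^{m+1/2}(\R)$ equal to $g$ near $0$. Since $m+\frac12<2$, Plancherel's theorem and dominated convergence give
\[
\|v(\cdot+\ell)-2v+v(\cdot-\ell)\|_{L^2(\R)}^2=o(\ell^{2m+1})\quad\text{as }\ell\searrow0.
\]
But for small $\ell$, by homogeneity, the interval $(0,\ell)$ alone contributes
\[
\ell^{2m+1}\int_0^1|g(y+1)-2g(y)+g(y-1)|^2\,\d y .
\]
This integral is positive, since its integrand is continuous and equals $(2-2^m)^2$ at $y=1$. This is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmdeloc}]
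Suppose that there is a localized solution. In both cases $m>m_\star$, so $\kappa-2>m+\frac12$ by~\eqref{mstar}. By Lemma~\ref{lemE}, condition~\eqref{theta} holds with $\theta=1$ in case~(i), and with $\theta=\frac12$ in case~(ii). In both cases $2m-\frac{1-\theta}2>m+\frac12$. Theorem~\ref{thmreg2} then gives $u_1\in H^{m+1/2}(\R^N)$. Since $\Delta u_0\in C_c^\infty(\R^N)$ and $a\neq0$, we get $g(u_0)\in H^{m+1/2}(\R^N)$, which contradicts Lemma~\ref{lemnodal}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmleak}]
Let $\chi\in C_c^\infty(B)$ satisfy $0\le\chi\le1$ and $\chi=1$ near $\overline B(0,r_1)$. The function $v=\chi u$, extended by zero, satisfies $v(0)=u_0$ and
\[
\vi v_t+\Delta v+ag(v)=\widetilde f,\qquad\widetilde f=2\nabla\chi\cdot\nabla u+(\Delta\chi)u+a(\chi^m-\chi)g(u).
\]
The source $\widetilde f$ is supported in $A$. If $u=0$ on $(0,T)\times A$ then $\widetilde f=0$, and $v$ contradicts Theorem~\ref{thmdeloc}. This proves the first assertion.

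For the second one, suppose that $\|u(t)\|_{L^2(A)}=O(t^6)$. Since $u$ is continuous in $L^2(B)$, its bound in $H^2(B)$ holds for every $t$. We use the inequality $\|\phi\|_{H^1}^2\le C\|\phi\|_{L^2}\|\phi\|_{H^2}$ on $B$ and on $A$. It shows that $u\in C([0,T];H^1(B))$ and that $\|u(t)\|_{H^1(A)}=O(t^3)$. Hence $\widetilde f\in C([0,T];L^2)$ and $\|\widetilde f(t)\|=O(t^3+t^{6m})=O(t^3)$. So $\widetilde f$ satisfies~\eqref{F} and $\widetilde f(0)=0$. Again $v$ contradicts Theorem~\ref{thmdeloc}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{corsw}]
We have $\Delta\varphi+ag(\varphi)-F=\omega\varphi$, and the supports of $\varphi$ and $\psi$ are disjoint. So
\[
u_1=\vi\omega\varphi+\vi\big(\eps\Delta\psi+ag(\eps\psi)\big).
\]
Outside $\supp\psi$ we have $|u_0+tu_1|=|1+\vi\omega t|\,|\varphi|\ge t|u_1|$. Thus $E_\tau$ is the set associated with the real datum $\eps\psi$ and the source $0$, and Lemma~\ref{lemE} gives~\eqref{theta} with $\theta=1$. If there were a localized solution, Theorem~\ref{thmreg2} would give $u_1\in H^{m+1/2}$. This contradicts Lemma~\ref{lemnodal} at the simple zero of $\psi$.
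\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmA}]
Apply Theorem~\ref{thmdeloc}\,(i), the set $\supp(\Im u_0)$ being empty.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmB}]
By the results of~\cite{B20,BD23} recalled after~\eqref{sector}, $u\in W^{1,\infty}(0,1;L^2)$. The equation then shows that $\Delta u$ is bounded in $L^2$ of every ball, uniformly for $t\in(0,1)$. By interior elliptic regularity, $u\in L^\infty(0,1;H^2(B(0,r_2)))$, and Theorem~\ref{thmleak} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmC}]
For $n\ge1$, let $\mathcal S_n$ be the set of solutions on $[0,\frac1n]$ which are supported in $\overline B(0,n)$ and satisfy $\max_t\|u(t)\|\le n$. Let $\mathcal L_n$ be the set of their initial values, so that $\mathcal L=\bigcup_n\mathcal L_n$.

\smallskip\noindent\textbf{Step 1.} $\mathcal L_n$ is closed in $L^2$.

Let $u\in\mathcal S_n$. By~\eqref{holder}, $\|g(u(t))\|\le C$, where in this step $C$ depends only on $n$, $N$, $m$ and $a$. Let $h\le n^{-4}$ and $t\in[0,\frac1n]$. Choose an interval $J\subset[0,\frac1n]$ of length $h^{1/4}$ which contains $t$, and also $t+h$ if $t+h\le\frac1n$. Lemma~\ref{lemescape}, with $t'$ the endpoint of $J$ farthest from $t$, gives
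\[
\|(S(h)-1)u(t)\|\le Ch^{1/4},\qquad\text{and}\qquad\|\delta_hu(t)\|\le Ch^{1/4}\ \text{ if }t+h\le\tfrac1n .
\]
So $\mathcal S_n$ is equicontinuous in $L^2$ and, by Lemma~\ref{lembesov}, its elements are uniformly bounded in $H^{1/4}$. By the theorems of Rellich and Arzelà--Ascoli, it is relatively compact in $C([0,\frac1n];L^2)$. It is closed by~\eqref{holder}. Hence $\mathcal L_n$ is compact in $L^2$.

\smallskip\noindent\textbf{Step 2.} If $m>m_\star$, then $X\setminus\mathcal L$ is dense in $X$.

By dilation, $C_c^\infty(B(0,1))$ is dense in $X$. Let $v\in C_c^\infty(B(0,r))$ with $r<1$. Choose a real $\psi\in X$ which equals $1$ on $B(0,r)$ and has a simple zero in $\{r<|x|<1\}$. By Sard's theorem, there are arbitrarily small $\eps>0$ such that $-\eps$ is not a critical value of $\Re v$. Let $u_0=v+\eps\psi$. This function has a nodal hypersurface in $\{r<|x|<1\}$. Moreover $\supp(\Im u_0)\subset B(0,r)$, and in this ball $u_0=v+\eps$ has only simple zeros. By Theorem~\ref{thmdeloc}\,(i), $u_0\notin\mathcal L$.

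\smallskip\noindent\textbf{Step 3.} Conclusion.

By Steps~1 and~2, if $m>m_\star$ then each $\mathcal L_n\cap X$ is closed and has empty interior in $X$. This is the first assertion. For any $m\in(0,1)$ we have $\kappa>1$, so Theorem~\ref{thmreg1} gives $\mathcal L\subset H^s$ for some $s>1$. Since $Y\cap H^s$ is a proper subspace of $Y$, the closed sets $\mathcal L_n\cap Y$ have empty interior in $Y$. This is the second assertion.
\end{proof}

\end{document}
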